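\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\G}{\mathcal G}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\vac}{\mathbf 1}
\newcommand{\pr}{\operatorname{pr}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\lmd{\lambda}
\def\vf{\varphi}

\begin{document}
\title{Weak modules over torus orbifolds and Heisenberg cosets}
\author{Claude}
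\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary weak modules over the fixed point subalgebra $V^T$ of a simple vertex algebra under a torus, and over commutants of Heisenberg algebras. We prove that weak $V^T$-modules are equivalent to gauge-equivariant $V$-modules twisted by formal $T$-connections with poles of any order. No finiteness condition is imposed on the algebra or on its modules. Every irreducible weak $V^T$-module determines an irreducible family of connections up to gauge equivalence, and it occurs in a module twisted by a single connection if and only if this family is a point. Moreover, the Lepowsky--Wilson correspondence is extended to all restricted modules. This describes all weak modules over parafermion algebras at every nonzero level.
\end{abstract}
\maketitle

\section{Introduction}

Fixed point subalgebras and commutants are two main sources of vertex algebras, and one would like to describe their modules through those of the ambient algebra. For a finite automorphism group $G$ of $V$, it has been expected since \cite{DVVV} that all irreducible $V^G$-modules occur in twisted $V$-modules. For ordinary modules this was proved under rationality assumptions in \cite{DRX}, and in the presence of a vertex tensor category in \cite{McR}. By the recent paper \cite{Rie}, this covers all finite orbifolds of strongly rational vertex operator algebras. For commutants of Heisenberg algebras, the basic tool is the Lepowsky--Wilson decomposition of a module into a Fock space and a vacuum space \cite{LW,DL,Li}, on which the Schur--Weyl duality of \cite{CKLR} rests.

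Much less is known about weak modules, which need not have any grading. Modules with Whittaker vectors were studied for free boson orbifolds \cite{Tan1,HY}, cyclic orbifolds \cite{ALPY} and singlet algebras \cite{Tan2}, and the irreducible weak modules of the lattice orbifolds $V_L^+$ were classified in \cite{Tan3}. For a torus $T$, two new difficulties appear. Modules twisted by elements of $T$ no longer suffice, as Whittaker modules over a Heisenberg algebra show. Also, irreducible modules over the tensor product of a Heisenberg algebra and its commutant need not be tensor products \cite{AP}.

The expected remedy for the first difficulty is to twist by connections on the punctured disc. This idea comes from gauge theory \cite{Gai,CDGG}, and connection-twisted modules were developed in \cite{FL,Iwa}. A closely related equivalence of derived categories, between $D$-modules on the loop space of a line and sheaves on a space of rank one connections with a flat section, was proved by Hilburn and Raskin \cite{HR}. Every connection-twisted module restricts to a weak $V^T$-module. To our knowledge, it has remained open whether, and in what sense, all weak $V^T$-modules arise from connections.

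Our construction resembles the method used by Xu, Chen and Tan \cite{XCT} for gap-$p$ Virasoro algebras. They realize a Heisenberg Whittaker module on a polynomial ring and split it off as a tensor factor at nonzero level, while at level zero they change the Whittaker function by automorphisms $\exp(\mathrm{ad}\,\al)$. We work in the opposite direction, with all Whittaker functions at once. We tensor a module over the small algebra with a completed free field module, and look for vectors on which the singularities of the two factors cancel. Gauge transformations take the place of the automorphisms. Level zero gives orbifolds, and nondegenerate level gives cosets.

The main result of this paper, Theorem \ref{main}, is an equivalence of categories describing all weak modules in both cases. It settles the above problem for all tori and all simple vertex algebras (Theorem \ref{orbifold}). It also removes the local nilpotence assumption from the Lepowsky--Wilson correspondence (Theorem \ref{coset}). The key step is a reciprocity law for correlation functions in a weak module (Theorem \ref{recip}). Its form is suggested by the Rosenlicht--Serre theory of divisors with modulus \cite{Ser} and its local version \cite{CC}, and its proof borrows the use of symmetric powers from geometric class field theory. Nonabelian groups are not treated here.

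The paper is organized as follows. In Section 2, we recall correlation functions and introduce a setting that contains both orbifolds and cosets. In Section 3, we prove the reciprocity law. In Section 4, we give the free field construction and prove the equivalence. In Section 5, we apply it to orbifolds, cosets and parafermion algebras. The appendix reconstructs a graded module from its degree zero part.

All vector spaces are over $\C$, and $\N$ is the set of non-negative integers. The translation operator of a vertex algebra is denoted by $D$. We call a vertex algebra simple if it is irreducible as a module over itself. For a power series $f(t)$, we write $[f]_{<n}$ for the sum of its terms of degree less than $n$.

\section{Preliminaries}

In this section, we fix our notation for correlation functions and introduce the algebras to be studied.

\subsection{Correlation functions}
For a vector space $N$ and variables $z=(z_1,\dots,z_n)$, put $N((z))=N[[z]][z_1^{-1},\dots,z_n^{-1}]$. A subscript $\Delta$ means that all differences of the variables are inverted. Multiplication by a difference is injective on $N((z))$ and does not change the lowest power of $z_i$. Hence the \textbf{pole order} $p_i(\vf)\in\Z\cup\{-\infty\}$, which is minus this lowest power, extends to $N((z))_\Delta$. The substitution $z_i=\zeta+y_i$ defines the \textbf{diagonal expansion}
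\[
N((z))_\Delta\longrightarrow N((\zeta))[[y]]_\Delta .
\]
No information is lost by putting one of the $y_i$ equal to zero.

\begin{lemma}\label{diag}
The diagonal expansion is injective. If the expansion of $\vf$ lies in $N((\zeta))[[y]]$, then $\vf\in N((z))$.
\end{lemma}
\begin{proof}
The expansion preserves total degree, and each homogeneous component of an element of $N((z))$ is a Laurent polynomial. Such a polynomial is determined by its Taylor series at $(1,\dots,1)$, and is divisible by a product of differences whenever this series is. Division does not change pole orders, so the quotients add up to an element of $N((z))$.
\end{proof}

We use the following standard consequences of locality and associativity (cf. \cite{FB,LL}). Let $U$ be a vertex algebra. Then $Y(u_1,y_1)\cdots Y(u_n,y_n)\vac$ is the expansion of an element
\[
\langle u_1(y_1)\cdots u_n(y_n)\rangle\in U[[y]]_\Delta ,
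\]
which is symmetric in its entries. Its expansion in $y_i-y_j$ is obtained by replacing the two entries by $(Y(u_i,y_i-y_j)u_j)(y_j)$. For a vector $m$ in a weak $U$-module $N$, there is an element $C_m(u_1,z_1;\dots;u_n,z_n)\in N((z))_\Delta$ whose expansions as iterated Laurent series are the products of the $Y(u_i,z_i)$, in all orders, applied to $m$. Its diagonal expansion is
\begin{equation}\label{assoc}
Y\big(\langle u_1(y_1)\cdots u_n(y_n)\rangle,\zeta\big)m .
\end{equation}
The submodule generated by $m$ is spanned by the vectors $u_nm$. When $m$ is fixed, we write $p(u)$ for the pole order of $Y(u,z)m$.

\begin{lemma}\label{basic}
Let $v=\sum_\nu f_\nu(y)\langle u^\nu_1(y_1)\cdots u^\nu_n(y_n)\rangle$ be a finite sum, where the $f_\nu$ are Laurent polynomials in the differences $y_i-y_j$. Suppose that $v\in U[[y]]$. Then
\[
\vf=\sum_\nu f_\nu(z)\,C_m(u_1^\nu,z_1;\dots;u_n^\nu,z_n)
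\]
lies in $N((z))$, has diagonal expansion $Y(v,\zeta)m$, and satisfies $p_i(\vf)\le\max_\nu p(u_i^\nu)$.
\end{lemma}
\begin{proof}
The first two assertions follow from \eqref{assoc} and Lemma \ref{diag}. For the third, clear denominators and let the $i$-th field act first.
\end{proof}

We also use the Stone--von Neumann lemma \cite[Theorem 1.7.3]{FLM}. Suppose that commuting operators $\partial_j$ and commuting operators $g_j$ on a space $N$ satisfy $[\partial_i,g_j]=\delta_{i,j}$, and that every vector is killed by almost all $\partial_j$ and by a power of each. Then $N=\C[g_j]\otimes\bigcap_j\ker\partial_j$.

\subsection{Heisenberg extensions}
Fix a lattice $L=\Z e_1\oplus\dots\oplus\Z e_\ell$ with $\ell\geq1$, and a symmetric bilinear form, possibly degenerate, on $\h=\C\otimes L$. We write $\al=\sum_c\al_ce_c$ for $\al\in L$, and put $L^\vee=\mathrm{Hom}(L,\Z)$. Let $H=S(\h^-)$ be the Heisenberg vertex algebra, where $[\al(j),\be(n)]=j(\al,\be)\delta_{j+n,0}$ and $\h^-$ is spanned by the negative modes. Set
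\[
E^-(\al,z)=\exp\Big(\sum_{j>0}\frac{\al(-j)}{j}z^j\Big).
\]

\begin{definition}
A \textbf{Heisenberg extension} is an $L$-graded vertex algebra $U=\bigoplus_\al U_\al$ with $H\subset U_0$, together with a graded subspace $\Omega=\bigoplus_\al\Omega_\al$ containing $\vac$, such that:

(H1) $\be(n)a=\delta_{n,0}(\be,\al)a$ for $a\in\Omega_\al$ and $n\in\N$, and the map $S(\h^-)\otimes\Omega\to U$ is bijective;

(H2) $E^-(-\al,z)Y(a,z)\Omega\subset\Omega((z))$ for $a\in\Omega_\al$;

(H3) for each $e\in\{e_1,\dots,e_\ell\}$ there are finitely many $a_k\in\Omega_e$, $b_k\in\Omega_{-e}$ and $n_k\in\Z$ with
\begin{equation}\label{unit}
\sum_kx^{n_k}Y(a_k,x)b_k\in\vac+xU[[x]] .
\end{equation}
\end{definition}

Here $W=\Omega_0$ is a vertex subalgebra whose modes preserve $\Omega$, and $U_0=W\otimes H$. Our aim is to describe the weak $W$-modules. We write $\pr:U\to\Omega$ for the projection along $\h^-U$.

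By the commutator formula, the $\C[x^{\pm1}]$-span $\mathcal S_e$ of the series $Y(a,x)b$, with $a\in\Omega_e$ and $b\in\Omega_{-e}$, is stable under the modes of $W$. Applying $u_{-1}$ to \eqref{unit} for $u\in W$, we get
\begin{equation}\label{span}
W=\mathrm{Span}_\C\{\pr(a_nb)\mid a\in\Omega_e,\ b\in\Omega_{-e},\ n\in\Z\}.
\end{equation}

Let $\mathcal O=S(\h^-)\otimes\C[L]$ be the commutative lattice vertex algebra of the zero form, so that $Y(\mathrm e^\al,z)=E^-(\al,z)\mathrm e^\al$.

\begin{lemma}\label{examples}
The following are Heisenberg extensions.

(1) Let the torus $T=\mathrm{Hom}(L,\C^\times)$ act faithfully on a simple vertex algebra $V=\bigoplus_{\al\in L}V_\al$. Take the zero form, $U=\widetilde V=\bigoplus_\al V_\al\otimes S(\h^-)\mathrm e^\al\subset V\otimes\mathcal O$, and $\Omega_\al=V_\al\otimes\mathrm e^\al$. Then $W=V^T$.

(2) Let the form be nondegenerate, and let $U\supset H$ be simple. Assume that the positive modes of $\h$ act locally nilpotently on $U$, and that the zero modes act semisimply with set of weights $L\subset\h\cong\h^*$. Take for $\Omega$ the joint kernel of the positive modes. Then $W$ is the commutant of $H$.

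(3) Let $\g$ be a finite dimensional simple Lie algebra, and let $U$ be any nonzero quotient of the affine vertex algebra $V^k(\g)$ with $k\neq0$. Take the Cartan subalgebra, the root lattice, and $\Omega$ as in (2). Then $W$ is the parafermion algebra of $U$.
\end{lemma}
\begin{proof}
In (1), conditions (H1) and (H2) are clear. In (2) and (3), (H1) is the Stone--von Neumann lemma, and (H2) holds because $E^-(-\al,z)Y(a,z)$ commutes with the positive modes. In (3), condition (H3) follows from $x^2Y(a,x)b\in k(a|b)\vac+xU[[x]]$ for opposite root vectors $a,b$.

In a simple vertex algebra, $Y(a,x)b\ne0$ for nonzero $a,b$, since the kernel of $Y(a,x)$ is a submodule. In case (2), let $J$ be the set of constant terms of elements of $\mathcal S_e\cap U[[x]]$. By (H2), it is a nonzero $W$-submodule of $W$. It generates the $U$-module $U$, so $U_0=J\otimes H$ and $\vac\in J$. In case (1), the weights of $V$ are closed under addition. They are closed under negation because every nonzero vector generates $\vac$. So they fill $L$ by faithfulness, and the same argument, applied in $V$, gives (H3).
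\end{proof}

From now on $U$ is a Heisenberg extension. Let $v=\langle u_1(y_1)\cdots u_n(y_n)\rangle$ with $u_i\in\Omega_{\al^i}$ and $\sum_i\al^i=0$. Conjugation by $E^-(\al^j,y_j)$ multiplies $Y(u_i,y_i)$ by a scalar series. So (H2) gives $v=\prod_iE^-(\al^i,y_i)\pr v$. Write $\log(z-t)=\sum_{j\ge0}l_j(z)t^j$, so that $l_0(z)=\log z$ and $l_j(z)=-z^{-j}/j$. The usual normally ordered formula for the fields of $H$ shows that on every weak $U_0$-module
\begin{equation}\label{factor}
Y(v,\zeta)=Y(\pr v,\zeta)\prod_iE^-(\al^i,z_i)\,\exp\Big(\sum_i\sum_{j\geq0}l_j(z_i)\al^i(j)\Big),\qquad z_i=\zeta+y_i .
\end{equation}
The terms $\log\zeta$ cancel because $\sum_i\al^i=0$.

\subsection{Regular modules}
A \textbf{basic pair} is a pair $a\in\Omega_{e_c}$, $b\in\Omega_{-e_c}$ for some $c$. For such a pair and $r$ large, set
\[
F_{a,b}(z,w)=Y\big((z-w)^rY(a,z-w)b,w\big),\quad
Z_{a,b}(z,w)=Y\big((z-w)^r\pr Y(a,z-w)b,w\big).
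\]
These are power series in $z-w$ whose coefficients are fields of $U_0$ and of $W$, respectively.

\begin{definition}
A vector $m$ in a weak $U_0$-module $N$ is \textbf{regular} if, for every basic pair, $F_{a,b}(z,w)m$ is the expansion of an element of $N((z,w))$. The module $N$ is \textbf{regular} if all its vectors are.
\end{definition}

By Lemma \ref{diag}, this does not depend on $r$. By the same lemma, applied to a quotient space, a series in $N((z,w))$ has coefficients in a given subspace whenever its expansion does. So subquotients of regular modules are regular. Every weak $U$-module is regular over $U_0$ by \eqref{assoc}. The following converse is proved in the appendix.

\begin{proposition}\label{extend}
(1) The regular vectors of a weak $U_0$-module form a submodule.

(2) The functor $X\mapsto X_0$ is an equivalence from $L$-graded weak $U$-modules to regular $U_0$-modules.
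\end{proposition}

\section{A reciprocity law for weak modules}

Throughout this section, $N$ is a weak $U_0$-module and $m\in N$ is fixed.

\subsection{Linear growth of pole orders}

\begin{proposition}\label{slope}
There is an integer $s\ge1$ with the following property. For every basic pair $a,b$ there is a constant $C$ such that $p(a_{-j-1}b)\le sj+C$ for all $j\in\Z$.
\end{proposition}
\begin{proof}
It is enough to treat one basis vector $e$. Let $a_k,b_k,n_k$ be as in \eqref{unit}. For $a\in\Omega_e$, $b\in\Omega_{-e}$ and $d\in\N$, put
\[
p_{a,b}(d)=\max\big(\{0\}\cup\{p(a_{-j-1}b)-j\mid j\le d\}\big).
\]
Since $p(Du)\le p(u)+1$, skew-symmetry gives $p(b_{-j-1}a)\le j+p_{a,b}(d)$ for $j\le d$ as well. We claim that for some $C=C(a,b)\in\N$ and all $i,j\in\N$,
\begin{equation}\label{subadd}
p_{a,b}(i+j)\le\max_kp_{a,b_k}(i+C)+\max_kp_{a_k,b}(j+C)+C .
\end{equation}

Let $\Theta$ be the product of the five differences of $x_1,y_1,x_2,y_2$ other than $x_2-y_1$, and let $r$ be large and even. By \eqref{unit},
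\[
v(x_1,y_1,x_2,y_2)=\Theta^r\sum_k(x_2-y_1)^{n_k}\langle a(x_1)b_k(y_1)a_k(x_2)b(y_2)\rangle
\]
has no poles, and
\[
v(x,0,0,y)=x^{2r}y^{2r}\sum_{i,j\ge0}u_{i,j}x^iy^j,\qquad\text{where}\quad \sum_{i,j\geq0} u_{i,j}x^iy^j=(x-y)^r\langle a(x)b(y)\rangle .
\]
Put $x_1=y_1+x$ and $y_2=x_2+y$. The coefficient of $x^iy^j$ in $v$ is a power series in $y_1,x_2$. It is a $\C[(y_1-x_2)^{\pm1}]$-combination of the brackets
\[
\langle(a_{-i'-1}b_k)(y_1)\,(b_{-j'-1}a_k)(x_2)\rangle\qquad (i'\le i,\ j'\le j).
\]
Apply Lemma \ref{basic} to this coefficient and set the two variables equal. We obtain
\[
p(u_{i,j})\le i+j+S(i,j),\qquad S(i,j)=\max_kp_{a,b_k}(i+2r)+\max_kp_{a_k,b}(j+2r)+4r .
\]
On the other hand, $\sum u_{i,j}x^iy^j=\exp(yD)\sum_{n\ge0}(x-y)^nu^{(n)}$ with $u^{(n)}=a_{r-n-1}b$. Hence $u_{i,j}$ equals $\pm\binom{i+j}{j}u^{(i+j)}$ plus a linear combination of the $D^lu^{(i+j-l)}$ with $l\ge1$. As $S$ is nondecreasing, induction on $n$ gives $p(u^{(n)})\le n+S(i,j)$ for all $n\le i+j$. This proves \eqref{subadd} with $C=5r$.

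Let $q(d)=\max_{k,l}p_{a_k,b_l}(d)$. By \eqref{subadd}, $q(2i)\le2q(i+C)+C$ for some $C$. Taking $i=2^n+C$, we get
\[
q(2^{n+1}+2C)+C\le2\big(q(2^n+2C)+C\big).
\]
So $q(d)\le(s-1)(d+1)$ for some $s$. Now use \eqref{subadd} with $i=0$ for the pairs $(a,b_l)$, and then with $j=0$ for the pair $(a,b)$. It follows that $p_{a,b}(d)-(s-1)d$ is bounded above, as required.
\end{proof}

\subsection{The reciprocity law}
Fix $s$ as in Proposition \ref{slope}. Let $I=I_1\sqcup\dots\sqcup I_\ell$ be a finite set, and write $e(i)=e_c$ for $i\in I_c$. Denote by $\CP_I$ the space of those $v\in U_0[[x_i,y_i\mid i\in I]]$ which are finite sums of terms
\[
f(x,y)\Big\langle\prod_{i\in I}a^i(x_i)b^i(y_i)\Big\rangle,\qquad a^i\in\Omega_{e(i)},\ b^i\in\Omega_{-e(i)},
\]
with $f$ a Laurent polynomial in the differences of the variables. The group $\prod_c\mathrm{Sym}(I_c)$ acts on $\CP_I$ by permuting the variables $x_i$ only. We call its invariants \textbf{symmetric}.

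For $v\in\CP_I$, write $v=\sum_{\mu\in\N^I}(x-y)^\mu v_\mu(y)$. Each $v_\mu$ is a sum as in Lemma \ref{basic}. Its $i$-th entries are of the form $a^i_{-j-1}b^i$ with $j\le\mu_i+C$, where $C$ does not depend on $\mu$. Let $\vf_\mu\in N((w))$, $w=(w_i)_{i\in I}$, be the series given by that lemma, and set
\[
\vf_v(z,w)=\sum_\mu(z-w)^\mu\vf_\mu(w).
\]
By Lemma \ref{basic} and Proposition \ref{slope}, there is a constant $C$ such that
\begin{equation}\label{bound}
p_i(\vf_\mu)\le s\mu_i+C\qquad\text{for all }i\text{ and }\mu .
\end{equation}

Assume that $|I_c|\ge s$ for all $c$. Take variables $\lmd_{c,j}$ with $0\le j<|I_c|$, put $\lmd_c(t)=\sum_{j<s}\lmd_{c,j}t^j$, and define
\begin{equation}\label{PQ}
Q_c(t)=\prod_{i\in I_c}(t-w_i),\qquad P_c(t)=Q_c(t)+[\lmd_cQ_c]_{<s}+\sum_{j\ge s}\lmd_{c,j}t^j .
\end{equation}
Thus $P_c\equiv(1+\lmd_c)Q_c$ modulo $t^s$. By Hensel's lemma, for $i\in I_c$ the polynomial $P_c$ has a unique root $z_i(\lmd)\in\C[w]_\Delta[[\lmd]]$ with $z_i(0)=w_i$. We can therefore form $\vf_v(z(\lmd),w)\in N((w))_\Delta[[\lmd]]$.

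\begin{theorem}\label{recip}
If $v\in\CP_I$ is symmetric, then $\vf_v(z(\lmd),w)\in N[[\lmd]]((w))$.
\end{theorem}
\begin{proof}
We first show that there are no poles along $w_i=w_j$. The coefficient of $\lmd^\kappa$ is a finite sum $\sum_\mu h_\mu(w)\vf_\mu(w)$ with $h_\mu\in\C[w]_\Delta$. Its diagonal expansion is obtained by applying $Y(\cdot,\zeta)m$ to
\[
\sum_\mu h_\mu(\zeta+y)v_\mu(y).
\]
This sum is the coefficient of $\lmd^\kappa$ in $v(x,y)$ at $x_i=z_i(\lmd)-\zeta$, where $w=\zeta+y$. Since $v$ is symmetric, each homogeneous component of $v$ is a polynomial in $y$ and in the coefficients of
\[
\prod_{i\in I_c}(t-x_i)=P_c(t+\zeta).
\]
These coefficients are polynomials in $\zeta,y,\lmd$. So each component contributes a polynomial in $\zeta$ and $y$. The contributions tend to zero $y$-adically, because only finitely many $h_\mu$ occur. By Lemma \ref{diag}, the coefficient of $\lmd^\kappa$ lies in $N((w))$.

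Next we bound its pole order at $w_i=0$, for $i\in I_c$. Write $P_c=(1+\lmd_c)Q_c+t^sS(t)$, where $S$ vanishes at $\lmd=0$, and put $\theta=z_i(\lmd)-w_i$. In the ring $\C[w]_\Delta[[\lmd]]$, the element $Q_c(w_i+\theta)$ is $\theta$ times a unit, and $(w_i+\theta)^s\equiv w_i^s$ modulo $\theta$. So the equation $P_c(w_i+\theta)=0$ reads
\[
\theta\cdot(\text{a unit})=-w_i^sS(w_i+\theta).
\]
Hence $\theta^{\mu_i}$ is divisible by $w_i^{s\mu_i}$. By \eqref{bound}, the pole order is at most $C$, independently of $\kappa$.
\end{proof}

\subsection{A symmetric deformation of the vacuum}

\begin{lemma}\label{kernel}
For every $I$ there is a symmetric $K\in\CP_I$ such that $K(y,y)=d(y)\vac$, where $d$ is a nonzero polynomial in the differences $y_i-y_j$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the product of all differences of two variables with distinct indices. For each $i$, let $k_i$ run over the terms of \eqref{unit} for $e(i)$. Put
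\[
K^0=\Theta^r\sum_{(k_i)}\prod_i(x_i-y_i)^{n_{k_i}}\Big\langle\prod_ia_{k_i}(x_i)b_{k_i}(y_i)\Big\rangle .
\]
For $r$ large, $K^0$ has no poles and vanishes when $x_i=y_j$ for some $i\ne j$. By \eqref{unit}, $K^0(y,y)=\Theta(y,y)^r\vac$. Take for $K$ the sum of the translates of $K^0$ under $\prod_c\mathrm{Sym}(I_c)$.
\end{proof}

Given $K$, fix a monomial occurring in $d(w)$. Let $\varepsilon$ be the operation of taking the coefficient of this monomial, normalized by $\varepsilon(d)=1$.

\section{Gauged modules}

Let $\G$ be the algebra of polynomial functions on the group $(\C[[t]]^\times)^\ell$. We write the elements of this group as
\[
\ga=(\ga_1,\dots,\ga_\ell),\qquad\ga_c(t)=\exp\Big(\sum_{j\ge0}g_{c,j}t^j\Big),
\]
so that $\G=\C[\exp(\pm g_{c,0}),\,g_{c,j}\mid j\ge1]$. For $n\geq1$, let $\G_n\subset\G$ consist of the functions of $\ga$ modulo $t^n$. Let $\m\subset\G$ and $\m_n\subset\G_n$ be the maximal ideals of $\ga=1$. For $\al\in L$, write $(z-t)^\al=((z-t)^{\al_c})_c$, expanded in powers of $t$.

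\begin{definition}
A \textbf{gauged $U$-module} is an $L$-graded weak $U$-module $X$ with a degree-preserving action of $\G$ such that, for all $f\in\G$:

(G1) $Y(a,z)f=f\big(\ga\cdot(z-t)^\al\big)Y(a,z)$ for $a\in\Omega_\al$;

(G2) $[e_c(j),f]=\partial f/\partial g_{c,j}$ for $j\ge0$, and $\be(-j)=j\sum_c(\be,e_c)g_{c,j}$ for $\be\in\h$ and $j>0$.

A \textbf{gauged $U_0$-module} is a regular $U_0$-module with an action of $\G$ that commutes with $W$ and satisfies (G2).
\end{definition}

Note that $f(\ga\cdot(z-t)^\al)\in\G[z^{\pm1}]$. The meaning of these conditions for orbifolds and for cosets is explained in Section 5. The goal of this section is the following result.

\begin{theorem}\label{main}
Let $U$ be a Heisenberg extension. Then $X\mapsto X_0/\m X_0$ is an equivalence from the category of gauged $U$-modules to the category of all weak $W$-modules.
\end{theorem}

By Lemma \ref{gaugeextend} in the appendix, $X\mapsto X_0$ is an equivalence between gauged $U$-modules and gauged $U_0$-modules. So it suffices to study the functor $\Gamma(N)=N/\m N$ on gauged $U_0$-modules.

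\subsection{Free field realizations}
Let $M$ be a weak $W$-module, and put
\[
M^\sharp=\bigcup_nM[[g_{c,j}\mid j<n]].
\]
We regard its elements as formal functions $\psi(\ga)$ near $\ga=1$. Let $W$ act on coefficients and $\G$ by multiplication. Let $e_c(j)$ act as $\partial/\partial g_{c,j}$ for $j\ge0$, and let the negative modes act as in (G2).

Call $\psi$ \textbf{smooth} if $Y(u,z)\psi\in M^\sharp((z))$ for all $u\in W$. By the commutator formula, the smooth vectors form a $\G$-stable weak $U_0$-module. Let $\CN(M)$ be its submodule of regular vectors. For a basic pair $a\in\Omega_{e_c}$, $b\in\Omega_{-e_c}$, formula \eqref{factor} gives
\begin{equation}\label{shift}
F_{a,b}(z,w)\psi=E^-(e_c,z)E^-(-e_c,w)\,Z_{a,b}(z,w)\,\psi(\ga\tau),\qquad\tau=\Big(\frac{z-t}{w-t}\Big)^{e_c}.
\end{equation}
As $f(\ga\tau)\in\G[z^{\pm1},w^{\pm1}]$ for $f\in\G$, the space $\CN(M)$ is $\G$-stable. Hence it is a gauged $U_0$-module.

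\begin{lemma}\label{adjoint}
The functor $\CN$ is right adjoint to $\Gamma$, with counit $\psi\mapsto\psi(1)$.
\end{lemma}
\begin{proof}
Let $N$ be gauged, and let $\pi:N\to M$ be a $W$-homomorphism killing $\m N$. By (G2), the map
\[
\xi\longmapsto\pi\Big(\exp\Big(\sum_{c,j}g_{c,j}\,e_c(j)\Big)\xi\Big)\in M^\sharp ,
\]
in which the $g_{c,j}$ are formal variables, commutes with $W$, $H$ and $\G$. So its image lies in $\CN(M)$. By Taylor's formula, it is the only such map whose value at $\ga=1$ is $\pi$.
\end{proof}

It is not obvious that $\CN(M)$ is nonzero. This is where the reciprocity law is used.

\begin{proposition}\label{surj}
For every $m\in M$ there is $\psi\in\CN(M)$ with $\psi(1)=m$.
\end{proposition}
\begin{proof}
Apply Section 3 to the $U_0$-module $N=M\otimes H$ and the vector $m\otimes\vac$. Write $\pr:N\to M$ for the projection along $\h^-N$. Let $s$ be as in Proposition \ref{slope}. Take $I$ with $|I_c|=s$ for all $c$, and let $K$ and $\varepsilon$ be as in Lemma \ref{kernel}. Put $k=\pr\vf_K$ and $\lmd(\ga)_c=[\ga_c^{-1}-1]_{<s}$. Define
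\[
\psi(\ga)=\varepsilon\,k\big(z(\lmd(\ga)),w\big)\in M[[g]],\qquad g=(g_{c,j})_{j<s}.
\]
Then $\psi(1)=\varepsilon(d)m=m$. Let $a\in\Omega_{e_c}$, $b\in\Omega_{-e_c}$, and let $\tau=((z_0-t)/(w_0-t))^{e_c}$. We claim that
\begin{equation}\label{claim}
Z_{a,b}(z_0,w_0)\psi(\ga\tau)\ \text{ is the expansion of an element of }M[[g]]((z_0,w_0)).
\end{equation}

\emph{Step 1: adding one pair.} Let $I'$ be obtained from $I$ by adding an index $0$ to $I_c$. The letters $x,y,z,w$ still denote the variables indexed by $I$. For $r$ large, put
\[
\Theta=\prod_{i\in I}(x_0-x_i)(x_0-y_i)(y_0-x_i)(y_0-y_i),\quad v=(x_0-y_0)^r\Theta^rY(a,x_0)Y(b,y_0)K\in\CP_{I'} .
\]
In Lemma \ref{basic}, let the field with index $0$ act last. We get
\[
\vf_v=\Theta(z_0,w_0,z,w)^rF_{a,b}(z_0,w_0)\vf_K(z,w)\quad\text{in }N((w_0))((w))[[z_0-w_0,z-w]].
\]
By \eqref{factor} and Lemma \ref{diag}, $\vf_K=k\otimes\prod_iE^-(e(i),z_i)E^-(-e(i),w_i)\vac$. The second factor is killed by the zero modes and is an eigenvector of the positive modes. Using \eqref{factor} again, we obtain
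\begin{equation}\label{split}
\pr\vf_v=\rho\cdot Z_{a,b}(z_0,w_0)\,k(z,w),
\end{equation}
where
\[
\rho=\Theta(z_0,w_0,z,w)^r\exp\Big(\sum_{j>0}\big(l_j(z_0)-l_j(w_0)\big)\sum_{i\in I}(e_c,e(i))(z_i^j-w_i^j)\Big).
\]
Note that $\rho$ is a unit of $\C[z_0^{\pm1},w_0^{\pm1}][[z,w]]$, symmetric in the $z_i$ within each part of $I$.

The series $v$ is symmetric with respect to $I$, but need not be so with respect to $I'$. The polynomials symmetric in the $x_i$, $i\in I_c$, form a free module over those symmetric in the $x_i$, $i\in I'_c$, with basis $(x_0-y_0)^j$, $0\le j\le s$. So
\[
v=\sum_{j=0}^s(x_0-y_0)^jv^{(j)}
\]
with power series $v^{(j)}$ symmetric with respect to $I'$. Exchanging $x_0$ with each $x_i$, $i\in I'_c$, gives a Vandermonde system for the $v^{(j)}$. Its determinant is a product of differences, so $v^{(j)}\in\CP_{I'}$. Let $\lmd'$ and $z'(\lmd')$ denote the parameters and roots in \eqref{PQ} for $I'$. By Theorem \ref{recip},
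\[
k_j(\lmd',w_0,w):=\pr\vf_{v^{(j)}}(z'(\lmd'),w_0,w)\in M[[\lmd']]((w_0,w)).
\]

\emph{Step 2: the substitution.} In \eqref{split}, substitute $z=z(\lmd(\ga\tau))$. This is allowed, because $\lmd(\ga\tau)$ is a power series in $g$ and $z_0-w_0$ over $\C[w_0^{-1}]$ with no constant term. The $z_i$ become the roots of the polynomials
\[
P_{c'}=t^s+[(\ga\tau)_{c'}^{-1}Q_{c'}]_{<s}\qquad(1\le c'\le\ell).
\]
Let $J$ be the ideal generated by the $w_i$, $i\in I$, in $\C[[g]][z_0^{-1},w_0,w]$. All non-leading coefficients of $P_{c'}$ and $Q_{c'}$ lie in $J$. Hence $\rho^{-1}$ becomes a power series in $w$ with coefficients in $\C[[g]][z_0^{\pm1},w_0^{\pm1}]$. Moreover,
\[
(t-z_0)P_c\equiv\ga_c^{-1}(t-w_0)Q_c\pmod{t^s}.
\]
By the uniqueness in Hensel's lemma, $(z_0,z)=z'(\lmd')$, where
\[
\lmd'_{c',j}=\lmd(\ga)_{c',j}\quad(j<s),\qquad\lmd'_{c,s}=w_0-z_0+\delta ,
\]
and $\delta\in J$ is the coefficient of $t^{s-1}$ in $P_c-Q_c$. Applying $\varepsilon$ to \eqref{split}, after dividing by $\rho$, gives
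\[
Z_{a,b}(z_0,w_0)\psi(\ga\tau)=\varepsilon\Big(\rho^{-1}\sum_{j=0}^s(z_0-w_0)^jk_j(\lmd',w_0,w)\Big).
\]
Expand the right side in powers of $\delta$. The poles of the $k_j$ in $w$ are bounded, so only finitely many powers of $\delta$ and finitely many $w$-coefficients of $\rho^{-1}$ and $k_j$ contribute. Each contribution lies in $M[[g]][[w_0,w_0-z_0]][z_0^{-1},w_0^{-1}]=M[[g]]((z_0,w_0))$. This proves \eqref{claim}.

\emph{Step 3: conclusion.} Replace $\ga$ by $\ga\tau^{-1}$ in \eqref{claim}. We see that each coefficient of $Z_{a,b}(z_0,w_0)\psi$, as a series in $z_0-w_0$, lies in $M[[g]]((w_0))$. By \eqref{span}, $\psi$ is smooth. By \eqref{shift} and \eqref{claim}, it is regular.
\end{proof}

\subsection{The action of the gauge algebra}
Let $N=X_0$ be a gauged $U_0$-module. We regard $N\otimes\G_n$ as the space of $N$-valued functions of a second group variable $\eta$. Functions of $\ga$ act on the values.

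\begin{lemma}\label{B}
For every $n\geq1$ there is a linear map $B:N\to N\otimes\G_n$, $\xi\mapsto B(\eta)\xi$, such that
\[
B(1)=\mathrm{id},\qquad B(\eta)f=f(\ga\eta^{-1})B(\eta)\quad(f\in\G_n).
\]
Consequently, $N$ is a projective $\G_n$-module.
\end{lemma}
\begin{proof}
Take $I$ with $|I_c|=n$, and $K,\varepsilon$ as in Lemma \ref{kernel}. By Lemma \ref{basic} for the $U$-module $X$, the series $Y(K,\zeta)\xi$ is the diagonal expansion of some $K_X(z,w)\xi\in N((z,w))$. Put $P_c=\prod_{i\in I_c}(t-z_i)$, and let $Q_c$ be as in \eqref{PQ}. By Lemma \ref{kernel} and (G1),
\[
K_X(w,w)=d(w),\qquad K_X(z,w)f=f(\ga P/Q)K_X(z,w).
\]
By symmetry, $K_X(z,w)\xi$ is a power series in $w$ and in the non-leading coefficients of the $P_c$, divided by a power of $\prod_cP_c(0)Q_c(0)$. Substitute $P_c=t^n+[\eta_c^{-1}Q_c]_{<n}$. The non-leading coefficients of this polynomial vanish at $w=0$, and $P_c(0)=\eta_c(0)^{-1}Q_c(0)$. So the result lies in $(N\otimes\G_n)((w))$. Let $B(\eta)\xi$ be its image under $\varepsilon$. Since $P/Q\equiv\eta^{-1}$ modulo $t^n$, both identities follow.

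Let $f\in\G_n$ act on $N\otimes\G_n$ as $f(\ga\eta^{-1})$. This module is free on any basis of $N\otimes1$, as one sees by the change of variables $(\ga,\eta)\mapsto(\ga,\ga\eta^{-1})$. The map $B$ and evaluation at $\eta=1$ are $\G_n$-linear, and their composite is the identity. So $N$ is projective.
\end{proof}

\begin{proposition}\label{exact}
The functor $\Gamma$ is exact, and $\Gamma(N)\ne0$ whenever $N\ne0$.
\end{proposition}
\begin{proof}
By Lemma \ref{B}, short exact sequences of gauged modules split over $\G_n$. Since $\Gamma(N)=\varinjlim N/\m_nN$, the functor $\Gamma$ is exact.

Let $N\ne0$. For $n$ large, the joint kernel $N''$ of the $e_c(j)$ with $j\ge n$ is nonzero. The vectors on which these operators act locally nilpotently form a gauged submodule $N'$. By the Stone--von Neumann lemma, $N'=\C[g_{c,j}\mid j\ge n]\otimes N''$. So $\Gamma(N')=N''/\m_nN''$. Now $N''$ is a submodule of a free $\G_n$-module, and $\bigcap_i\m_n^i=0$. Hence $N''\ne\m_nN''$, and $0\ne\Gamma(N')\subset\Gamma(N)$.
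\end{proof}

\subsection{Structure of weak $W$-modules}\

\textbf{Proof of Theorem \ref{main}.}
We show that the counit $\Gamma\CN(M)\to M$ is bijective. It is surjective by Proposition \ref{surj}. Let $\psi\in\CN(M)$ satisfy $\psi(1)=0$, and choose $n$ such that $\psi$ involves only the $g_{c,j}$ with $j<n$. Write $B(\eta)\psi=\sum_if_i(\eta)\psi_i$ with $f_i\in\G_n$ and $\psi_i\in\CN(M)$, and put $\psi'=\sum_if_i\psi_i$. Since $B(1)=\mathrm{id}$, we have $\psi'\equiv\psi$ modulo $\m\CN(M)$. So it suffices to prove that $\psi'=0$.

Use \eqref{PQ} with $n$ in place of $s$, and put $\eta^{-1}=1+\lmd$. By construction, the Taylor series of $B(\eta)\psi$ at $\eta=1$ is $\varepsilon\,\vf_K(z(\lmd),w)$, where $\vf_K$ is formed with the vector $\psi$. By \eqref{factor}, the diagonal expansion of $\vf_K(z(\lmd),w)$ is
\[
Y(\pr K,\zeta)\prod_iE^-(e(i),z_i)E^-(-e(i),w_i)\ \psi\big(\ga(1+\lmd)\big)\qquad\text{at }z=z(\lmd).
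\]
The operators in front of $\psi(\ga(1+\lmd))$ involve only modes of $W$ and multiplications by polynomials in the $g_{c,j}$. Reduce modulo a power of the ideal generated by all $g_{c,j}$. Then the substitution $\lmd=\ga^{-1}-1$ involves only finitely many terms and is compatible with these operators. Its result is zero, since $\psi(1)=0$. By Lemma \ref{diag}, $\psi'$ vanishes modulo every such power. So $\psi'=0$.

Thus the counit is an isomorphism. It follows that $\Gamma$ takes the unit $N\to\CN\Gamma(N)$ to an isomorphism. By Proposition \ref{exact}, the kernel and cokernel of the unit vanish. Hence $\Gamma$ and $\CN$ are mutually inverse equivalences. \qed

\section{Torus orbifolds and Heisenberg cosets}

In this section we spell out Theorem \ref{main} for the algebras of Lemma \ref{examples}. For $\nu\in L^\vee$, put $\sigma_\nu=\exp(\sum_c\nu(e_c)g_{c,0})\in\G$. On a gauged module,
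\begin{equation}\label{flow}
Y(a,z)\sigma_\nu=z^{\nu(\al)}\sigma_\nu Y(a,z)\quad(a\in\Omega_\al),\qquad\be(j)\sigma_\nu=\sigma_\nu\big(\be(j)+\delta_{j,0}\nu(\be)\big).
\end{equation}

\subsection{Torus orbifolds}
Let $V,T,\widetilde V$ be as in Lemma \ref{examples} (1), so that $\h^*$ is the Lie algebra of $T$. A \textbf{polar connection} over a commutative algebra $\Lambda$ is an element $A(z)\in\h^*\otimes z^{-1}\Lambda[z^{-1}]$. Every $T$-connection on the punctured formal disc over $\C$ is gauge equivalent to a polar one, which is unique up to adding $\nu/z$ with $\nu\in L^\vee$.

\begin{definition}
An \textbf{$A$-twisted $V$-module} is a weak $\widetilde V$-module with a commuting action of $\Lambda$, on which $\be(z)$ acts as $\langle A(z),\be\rangle$ for all $\be\in\h$.
\end{definition}

This is the torus case of the twisting by connections considered in \cite{FL,Iwa}. For $a\in V_\al$, the field $Y^A(a,z)=Y(a\otimes\mathrm e^\al,z)$ satisfies
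\[
Y^A(Da,z)=\big(\partial_z-\langle A(z),\al\rangle\big)Y^A(a,z).
\]
If $A=A_0/z$ with $A_0\in\h^*$, then the fields $z^{-\langle A_0,\al\rangle}Y^A(a,z)$ define a twisted module in the usual sense, with monodromy $\exp(-2\pi\sqrt{-1}A_0)$.

On a gauged $\widetilde V$-module, the negative modes of $\h$ vanish, and the ring $R=\C[e_c(j)\mid j\ge0]$ of functions on polar connections commutes with $\widetilde V$. The grading, the $\sigma_\nu$ and the $g_{c,j}$ with $j>0$ express equivariance under constant gauge transformations, under $z^\nu$, and under infinitesimal gauge transformations with poles. The lattice $L^\vee$ acts on $R$ by shifting the residue. A prime ideal $\fp\subset R$ containing almost all $e_c(j)$ defines a polar connection $A_\fp$ over $R/\fp$.

\begin{theorem}\label{orbifold}
Let a torus $T$ act faithfully and rationally on a simple vertex algebra $V$.

(1) Weak $V^T$-modules are equivalent to gauged $\widetilde V$-modules. Every finitely generated weak $V^T$-module is a quotient of a $V$-module twisted by a polar connection over a polynomial ring in finitely many variables.

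(2) Let $M$ be an irreducible weak $V^T$-module. The associated primes of the $R$-module $\CN(M)$ form a single $L^\vee$-orbit. For $\fp$ in this orbit, $M$ is a quotient of an $A_\fp$-twisted $V$-module which is torsion-free over $R/\fp$.

(3) Let $M$ be irreducible, and let $A$ be a polar connection over $\C$. Then $M$ is a subquotient of an $A$-twisted $V$-module if and only if the maximal ideal of $A$ belongs to this orbit. The map $X\mapsto X_0$ is a bijection from the isomorphism classes of graded-simple $L$-graded $A$-twisted modules to those of such $M$.
\end{theorem}
\begin{proof}
Let $X$ be the gauged module with $X_0=\CN(M)$.

(1) The first assertion is Theorem \ref{main}. For the second, lift the generators of $M$ to $X_0$. For $n$ large, the lifts lie in the joint kernel of the $e_c(j)$, $j\ge n$, on $X$. This kernel is a twisted module over $\C[e_c(j)\mid j<n]$, and it maps onto $M$.

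(2) Every cyclic $R$-submodule of $X$ is a module over a noetherian quotient of $R$. So $X_0$ has an associated prime $\fp$. Let $X^\fp$ be the graded $\widetilde V$-submodule of vectors killed by $\fp$. Since $X_0$ is simple as a gauged module, $X_0=\G X_0^\fp$. Hence $X_0^\fp$ maps onto $M$. By (G2), every vector of $X_0$ is killed by a product of powers of translates of $\fp$. So every associated prime $\mathfrak q$ contains a translate of $\fp$, and by symmetry $\fp$ contains a translate of $\mathfrak q$. The rings $R/\fp$ and $R/\mathfrak q$ have finite Krull dimension, so $\mathfrak q$ is a translate of $\fp$. All translates occur, by \eqref{flow}.

The $R/\fp$-torsion of $X^\fp$ is a graded submodule. If it were nonzero, it would meet $X_0$ by Proposition \ref{extend} (2). This would give an associated prime strictly containing $\fp$, which is impossible.

(3) Let $M^A$ be $M$ with $\be(z)$ acting as $\langle A(z),\be\rangle$. By Proposition \ref{extend} (2), $M$ is a subquotient of an $A$-twisted module if and only if $M^A$ is regular, and the stated bijection follows as well. If the maximal ideal $\fp$ of $A$ is an associated prime, then $M^A$ is a quotient of $X_0^\fp$, hence regular. Conversely, let $M^A$ be regular. Make $\G\otimes M^A$ a $\widetilde V_0$-module by adding $\partial/\partial g_{c,j}$ to the action of $e_c(j)$. By \eqref{factor}, it is gauged, and $\Gamma$ takes it to $M$. So it is isomorphic to $\CN(M)$, and $\fp$ is an associated prime.
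\end{proof}

\begin{remark}
Families of connections cannot be avoided. Let $V=V_{\Z\al}$ with $(\al,\al)=2$ and $T=\C^\times$, so that $V^T$ is the Heisenberg vertex algebra of $\al$. The vectors $\mathrm e^{\pm\al}\otimes\mathrm e^{\pm e_1}$ generate a copy of $V$ in $\widetilde V$ with Heisenberg field $\al(z)+e_1(z)$. Weak $V$-modules are direct sums of irreducible ordinary modules \cite{DLM}. Hence $\al(1)$ is locally finite on every module twisted by a connection over $\C$. Now let $V^T$ act on $\C[q_1,q_2,\dots]$ by
\[
\al(0)=0,\quad\al(1)=q_1,\quad\al(-1)=-2\partial_{q_1},\quad\al(-j)=q_j,\quad\al(j)=2j\partial_{q_j}\quad(j\ge2).
\]
This is an irreducible weak module on which $\al(1)$ has no eigenvector.
\end{remark}

\subsection{Heisenberg cosets}
Now let the form on $\h$ be nondegenerate. Then (G2) determines the $g_{c,j}$ with $j>0$ as combinations of negative modes, and the other relations for them hold automatically. So a gauged module is an $L$-graded weak $U$-module with a degree-preserving action of $L^\vee$ satisfying \eqref{flow}. We call a linear bijection between two $U$-modules a \textbf{spectral flow} if it satisfies \eqref{flow} for some $\nu\in L^\vee$.

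\begin{theorem}\label{coset}
Let $U$ be a Heisenberg extension with nondegenerate form, and let $W$ be the commutant of $H$.

(1) Weak $W$-modules are equivalent to $L$-graded weak $U$-modules with an action of $L^\vee$ by degree-preserving spectral flows.

(2) The functor $X\mapsto X/\h^-X$ from weak $U$-modules to weak $W$-modules is exact and faithful. Every weak $W$-module is a quotient of one of its values.

(3) Let $X$ be an irreducible weak $U$-module on which the zero modes of $\h$ act semisimply, and let $X^\chi\ne0$ be a weight space. Then $X^\chi/\h^-X^\chi$ is an irreducible $W$-module. It determines the pair $(X,X^\chi)$ up to spectral flow.
\end{theorem}
\begin{proof}
Part (1) and the last assertion of (2) follow from Theorem \ref{main}. For a regular $U_0$-module $N$, form $\bigoplus_{\nu\in L^\vee}\sigma_\nu N$, where $\sigma_\nu N$ is $N$ with the zero modes shifted by $\nu$. By \eqref{factor}, the shift multiplies $F_{a,b}(z,w)$ by an integer power of $z/w$. So this sum is a gauged $U_0$-module, and $\Gamma$ takes it to $N/\h^-N$. With $N=X$, part (2) follows from Proposition \ref{exact}.

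In (3), $N=X^\chi$ is an irreducible $U_0$-module. The zero modes separate the summands $\sigma_\nu N$, so their sum is a simple gauged module. Hence $N/\h^-N$ is irreducible. It determines the corresponding gauged $U$-module. By Proposition \ref{extend} (2), this module is $\bigoplus_\nu\sigma_\nu X$, where $X$ is graded so that $X_0=X^\chi$, and its graded-simple $U$-submodules are exactly the $\sigma_\nu X$.
\end{proof}

If the positive modes act locally nilpotently on $X$, then $X/\h^-X$ is isomorphic to the vacuum space of \cite{LW}, and (3) is the duality studied in \cite{Li,CKLR}. In general the vacuum space may be zero. Weak $V^k(\g)$-modules are the restricted modules of level $k$ over the affine Lie algebra $\widehat\g$, so Lemma \ref{examples} (3) gives the following.

\begin{corollary}
Let $k\ne0$. Weak modules over the parafermion algebra of $V^k(\g)$ are equivalent to restricted $\widehat\g$-modules of level $k$, graded by the root lattice, with an action of the coweight lattice by degree-preserving spectral flows. The same holds for any nonzero quotient $U$ of $V^k(\g)$, with weak $U$-modules in place of restricted $\widehat\g$-modules.
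\end{corollary}

\section{Appendix}

In this appendix we prove Proposition \ref{extend} and its gauged version. Constructing a module from its correlation functions is a familiar method, see \cite{GG}.

Let $X$ be an $L$-graded weak $U$-module and $\xi\in X$. By \eqref{unit} and Lemma \ref{basic}, the series $\sum_k(z-w)^{n_k}C_\xi(a_k,z;b_k,w)$ lies in $X((z,w))$ and equals $\xi$ at $z=w$. Expanding it in both orders, we get
\begin{equation}\label{generate}
\xi\in\mathrm{Span}_\C\{(a_k)_i(b_k)_j\xi\}\cap\mathrm{Span}_\C\{(b_k)_j(a_k)_i\xi\}.
\end{equation}
Let $\mathcal A$ be the finite set of all $a_k,b_k$, for all $\ell$ basis vectors. By \eqref{generate}, $X$ is spanned by products of modes of $\mathcal A$ applied to $X_0$. Also, a vector of $X_\al$ is zero if all such products of degree $-\al$ kill it.

\subsection{Proof of Proposition \ref{extend}}
Let $N$ be a weak $U_0$-module and $m\in N$. Call a \textbf{block} either a basic pair $A=(a,b)$, with $F_A=F_{a,b}(z,w)$, or an element $A=u\in U_0$, with $F_A=Y(u,w)$. Take blocks $A_1,\dots,A_n$ in separate variables. Let $\Theta$ be the product of all differences of variables from distinct blocks. Let $v$ be the bracket of all their entries, multiplied by the $r$-th power of all differences, with $r$ large and even. Expand $v$ in the differences inside the blocks and apply Lemma \ref{basic} to each coefficient. We find that
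\begin{equation}\label{blocks}
\Theta^rF_{A_1}\cdots F_{A_n}m
\end{equation}
does not depend on the order of the blocks, and has diagonal expansion $Y(v,\zeta)m$.

\emph{Step 1: regular vectors.} Let $m$ be regular and $u\in U_0$. Then
\[
\Theta^rF_{a,b}(z,w)Y(u,w')m=\Theta^rY(u,w')F_{a,b}(z,w)m
\]
is the expansion of a series $\Psi\in N((w'))((z,w))$. A component of $\Psi$ of fixed degree in $w'$ and fixed total degree in $z,w$ is a Laurent polynomial, so it is determined by its expansion. The left side shows that the powers of $w'$ are bounded below. Hence $\Psi\in N((z,w,w'))$. Multiplying by $\Theta^{-r}$, expanded in non-negative powers of $w'$, we see that every $u_nm$ is regular. This proves (1).

\emph{Step 2: correlation functions.} Now let $N$ be regular. We claim that for homogeneous $u_1,\dots,u_n\in U$ of total degree zero, \eqref{assoc} is the diagonal expansion of an element $C_m(u_1,z_1;\dots;u_n,z_n)\in N((z))_\Delta$, whose pole order in $z_i$ is bounded in terms of $u_i$ and $m$ only.

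Suppose first that all $u_i$ lie in $\mathcal A\cup U_0$. They can be grouped into blocks. Replace each $F_A$ in \eqref{blocks} by the Laurent series of which it is the expansion. Comparing components as in Step 1, we see that the result does not depend on the order. So it lies in $N((z))$, and its pole order in $z_i$ is at most that of $F_Am$, where $A$ is the block of $u_i$. Since $\mathcal A$ is finite, the claim holds in this case.

By \eqref{generate} for $X=U$, every element of $U$ is a sum of iterated products of elements of $\mathcal A\cup U_0$. The function with an entry $u_ju'$ is
\[
\frac{1}{(r-j-1)!}\,\partial_z^{\,r-j-1}\big((z-z')^rC_m(\dots;u,z;u',z')\big)\big|_{z=z'},
\]
where $r>j$ is at least the order of locality of $u$ and $u'$. The restriction is defined by Lemma \ref{diag}. The operation depends only on $u,u',j$, so the claim follows by induction. For entries of nonzero total degree we put $C_m=0$, and for $n=0$ we put $C_m=m$.

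\emph{Step 3: the module.} Let $\mathcal X$ be the space of multilinear families
\[
\Phi(u_1,z_1;\dots;u_n,z_n)\in N((z))_\Delta\qquad(n\ge0,\ u_i\in U)
\]
with the following properties.

(a) $\Phi$ is symmetric, and an entry $\vac$ can be deleted.

(b) Its expansion in $z_i-z_j$ is obtained by replacing the two entries by $(Y(u_i,z_i-z_j)u_j,z_j)$.

(c) Its pole order in $z_i$ is at most a number $q(u_i)$ depending only on $\Phi$ and $u_i$.

\noindent
By Step 2 and Lemma \ref{diag}, $C_m\in\mathcal X$. By (b), the pole along $z_i=z_j$ has order at most the order of locality $r(u_i,u_j)$.

Define $Y(u,z)\Phi$ by expanding $\Phi(\dots;u,z)$ in powers of $z$. Its coefficient of $z^j$ vanishes for $j<-q(u)$ and satisfies (a) and (b). It satisfies (c) with the bound $q(u_i)+r(u_i,u)+j+q(u)$. So $Y(u,z)$ is a field on $\mathcal X$. By (a), $Y(\vac,z)$ is the identity and these fields are mutually local. By (b),
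\[
\big((z-w)^rY(u,z)Y(u',w)\Phi\big)\big|_{z=w+x}=x^rY(Y(u,x)u',w)\Phi\qquad\text{for } r\geq r(u,u').
\]
These properties characterize weak modules (see \cite[Section 2.4]{Bak}), so $\mathcal X$ is a weak $U$-module.

For $u\in U_0$ we have $Y(u,z)C_m=C_{Y(u,z)m}$. On entries from $\mathcal A\cup U_0$ this follows from \eqref{blocks} with $u$ acting first, and on all entries it then follows from (b). Let $X$ be the submodule generated by the $C_m$. It is the sum of the spaces $X_\al$ spanned by the $u_jC_m$ with $u\in U_\al$. The families in $X_\al$ are supported in total degree $-\al$, so the sum is direct. Thus $X$ is $L$-graded and $X_0\cong N$.

\emph{Step 4: morphisms.} The functor $X\mapsto X_0$ is exact, and it is faithful by \eqref{generate}. Let $\phi:X_0\to X_0'$ be a $U_0$-homomorphism. Its graph generates a graded submodule of $X\oplus X'$ whose degree zero part is this graph. The projection of this submodule to $X$ is bijective in degree zero, hence bijective. So $\phi$ extends to $X$. This proves (2). \qed

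\subsection{Extending the gauge action}

\begin{lemma}\label{gaugeextend}
The functor $X\mapsto X_0$ is an equivalence from gauged $U$-modules to gauged $U_0$-modules.
\end{lemma}
\begin{proof}
Let $X$ be an $L$-graded weak $U$-module such that $X_0$ is gauged. For a product $\mathbf Y=Y(u_1,z_1)\cdots Y(u_n,z_n)$ with $u_i\in\Omega_{\al^i}$, put
\[
f^{\pm\mathbf Y}=f\Big(\ga\prod_i(z_i-t)^{\pm\al^i}\Big)\in\G[z_1^{\pm1},\dots,z_n^{\pm1}].
\]
If $\mathbf Y$ has degree zero, then $\mathbf Yf=f^{\mathbf Y}\mathbf Y$ on $X_0$, by \eqref{factor}, (G2) and Lemma \ref{diag}. For $\xi\in X_\al$, define $f\xi\in X_\al$ by the condition
\[
\mathbf Y(f\xi)=f^{\mathbf Y}\mathbf Y\xi\qquad\text{for all }\mathbf Y\text{ of degree }-\al .
\]
By \eqref{generate}, there is at most one such vector, and for existence we may assume that $\xi$ is a coefficient of $\mathbf Y'\xi_0$ with $\xi_0\in X_0$. The corresponding coefficient of $\mathbf Y'f^{-\mathbf Y'}\xi_0$ then has the required property.

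To check that this is an action of $\G$ satisfying (G1) and (G2), apply a product $\mathbf Y$ that takes both sides into $X_0$. Multiplicativity and (G1) then hold by definition. Condition (G2) follows from the same condition on $X_0$, the translation invariance of $\partial/\partial g_{c,j}$, and the identities
\[
[\be(j),\mathbf Y]=\sum_i(\be,\al^i)z_i^j\,\mathbf Y\quad(j\in\Z),\qquad g_{c,j}^{\mathbf Y}=g_{c,j}-\frac1j\sum_i\al^i_cz_i^{-j}\quad(j>0).
\]
The defining condition is forced by (G1), and it is preserved by every morphism that commutes with $\G$ in degree zero. The lemma now follows from Proposition \ref{extend} (2).
\end{proof}

\begin{thebibliography}{DVVV}

\bibitem[ALPY]{ALPY} D. Adamovi\'c, C. H. Lam, V. Pedi\'c Tomi\'c, N. Yu, On irreducibility of modules of Whittaker type for cyclic orbifold vertex algebra, arXiv:1811.04649.

\bibitem[AP]{AP} D. Adamovi\'c, V. Pedi\'c Tomi\'c, Whittaker modules for $\widehat{\mathfrak{gl}}$ and $\mathcal W_{1+\infty}$-modules which are not tensor products, arXiv:2112.08725.

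\bibitem[Bak]{Bak} B. Bakalov, Twisted logarithmic modules of vertex algebras, arXiv:1504.06381.

\bibitem[CC]{CC} C. Contou-Carr\`ere, Jacobienne locale, groupe de bivecteurs de Witt universel, et symbole mod\'er\'e, C. R. Acad. Sci. Paris S\'er. I 318 (1994).

\bibitem[CDGG]{CDGG} T. Creutzig, T. Dimofte, N. Garner, N. Geer, A QFT for non-semisimple TQFT, arXiv:2112.01559.

\bibitem[CKLR]{CKLR} T. Creutzig, S. Kanade, A. Linshaw, D. Ridout, Schur--Weyl duality for Heisenberg cosets, Transform. Groups 24 (2019).

\bibitem[DL]{DL} C. Dong, J. Lepowsky, Generalized vertex algebras and relative vertex operators, Birkh\"auser, 1993.

\bibitem[DLM]{DLM} C. Dong, H. Li, G. Mason, Regularity of rational vertex operator algebras, Adv. Math. 132 (1997).

\bibitem[DRX]{DRX} C. Dong, L. Ren, F. Xu, On orbifold theory, Adv. Math. 321 (2017).

\bibitem[DVVV]{DVVV} R. Dijkgraaf, C. Vafa, E. Verlinde, H. Verlinde, The operator algebra of orbifold models, Comm. Math. Phys. 123 (1989).

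\bibitem[FB]{FB} E. Frenkel, D. Ben-Zvi, Vertex algebras and algebraic curves, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[FL]{FL} B. Feigin, S. Lentner, Vertex algebras with big centre and a Kazhdan--Lusztig correspondence, Adv. Math. (2024).

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky, A. Meurman, Vertex operator algebras and the Monster, Academic Press, 1988.

\bibitem[Gai]{Gai} D. Gaiotto, Twisted compactifications of 3d $\mathcal N=4$ theories and conformal blocks, J. High Energy Phys. (2019).

\bibitem[GG]{GG} M. Gaberdiel, P. Goddard, Axiomatic conformal field theory, Comm. Math. Phys. 209 (2000).

\bibitem[HR]{HR} J. Hilburn, S. Raskin, Tate's thesis in the de Rham setting, J. Amer. Math. Soc. 36 (2023).

\bibitem[HY]{HY} J. T. Hartwig, N. Yu, Simple Whittaker modules over free bosonic orbifold vertex operator algebras, arXiv:1806.06133.

\bibitem[Iwa]{Iwa} T. Iwane, Connection-twisted modules and logarithmic twisted modules of vertex algebras, arXiv:2611.15148.

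\bibitem[Li]{Li} H. Li, On abelian coset generalized vertex algebras, Commun. Contemp. Math. 3 (2001).

\bibitem[LL]{LL} J. Lepowsky, H. Li, Introduction to vertex operator algebras and their representations, Birkh\"auser, 2004.

\bibitem[LW]{LW} J. Lepowsky, R. L. Wilson, The structure of standard modules I, Invent. Math. 77 (1984).

\bibitem[McR]{McR} R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, arXiv:1910.13226.

\bibitem[Rie]{Rie} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[Ser]{Ser} J.-P. Serre, Algebraic groups and class fields, Springer, 1988.

\bibitem[Tan1]{Tan1} K. Tanabe, Simple weak modules for the fixed point subalgebra of the Heisenberg vertex operator algebra of rank 1 by an automorphism of order 2 and Whittaker vectors, arXiv:1608.07890.

\bibitem[Tan2]{Tan2} K. Tanabe, Simple weak modules for some subalgebras of the Heisenberg vertex algebra and Whittaker vectors, arXiv:1706.02947.

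\bibitem[Tan3]{Tan3} K. Tanabe, The irreducible weak modules for the fixed point subalgebra of the vertex algebra associated to a non-degenerate even lattice by an automorphism of order 2, arXiv:1910.07126.

\bibitem[XCT]{XCT} C. Xu, F. Chen, S. Tan, Non-weight modules over gap-$p$ Virasoro algebras, arXiv preprint, May 2025.

\end{thebibliography}
\end{document}
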